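\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\beta}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aR}{\mathcal{R}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\UTfull}{\UT_{\B}(\V)}
\newcommand{\UTfin}{\UT^{\mathrm{fin}}_{\B}(\V)}
\newcommand{\UTlim}{\UT_{\to\B}(\V)}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\chr}{char}

\title[Gradings on triangular algebras via the first row]{Nonassociative gradings on triangular algebras via the first row}
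\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshlukov, Sch\"utzer and Yasumura described the group gradings on several
algebras of triangular maps on a well-ordered basis, for the product
$xy+\lambda yx$ with $\lambda\notin\{0,\pm1\}$ and, in infinite dimension
and characteristic not $2$, for the Jordan product. We give a short,
self-contained proof of their classification. The first row of the algebra
is shown to be graded, and the grading then passes by duality to the
underlying vector space. One argument covers every algebra between the
finite maps and the full triangular algebra. It requires neither that the
grading be closed, nor that the finite-range ideal be graded, nor any
restriction on the order type of an infinite basis.
\end{abstract}
\maketitle

\section{Introduction}

Every group grading on the associative algebra $\UT_n(\F)$ is isomorphic to
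an elementary one \cite{VZ}, and the elementary gradings are classified in
\cite{DKV}. For the Jordan product a second family appears, the gradings of
mirror type \cite{KY}. Algebras of triangular maps on a well-ordered basis
were studied in \cite{Mes}, and their associative gradings in \cite{WY}.
Recently, Koshlukov, Sch\"utzer and Yasumura \cite{KSY} considered the
product $xy+\lambda yx$, where either $\lambda\notin\{0,\pm1\}$, or
$\lambda=1$, $\chr\F\neq2$ and the basis is infinite. They obtained an
elementary description of the grading in four situations: in finite
dimension, for algebras in which the finite-range maps form a graded ideal,
for the finite maps on a basis of order type $\omega$, and for closed
gradings on the full triangular algebra. Their proof attaches a neutral
idempotent to each basis vector. It uses the finite-dimensional associative
and Jordan classifications, a study of corners, orthogonalization of
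idempotents and, for the full algebra, a topological lifting.

We prove all four statements at once, without these tools. Under the same
assumptions on $\lambda$, Theorem~\ref{thm:main} says that every grading on
any associative algebra between the finite maps and the full triangular
algebra is elementary relative to a unitriangular basis. For the
finite-map, finite-range and full algebras, the grading is isomorphic to an
elementary grading relative to the given basis. The hypotheses of
closedness and of a graded finite-range ideal turn out to hold
automatically, and the restriction to order type $\omega$ is unnecessary.

The proof needs just one neutral element, lying in the first row and having
nonzero diagonal. For $\lambda\neq1$, the neutral component of the first
diagonal matrix unit is such an element. For the Jordan product, a
minimality argument separates the first row from the last column. The first
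row then becomes a graded space of linear forms, and this grades the
underlying vector space. Several ingredients have predecessors. Associators
are used to grade the radical in \cite{KY,KSY}, and the sum of the first row
and the last column is shown to be graded in \cite[Section~4]{KY}, in finite
dimension. For associative block triangular matrices, the first block row
and a homogeneous left unit in it are the starting point of
\cite[Lemma~1]{Y}. Gradings are realized on dual pairs of graded spaces in
\cite[Section~3]{BBK}, and on graded flags in \cite{BD}. No result of these
papers is assumed in our proofs.

\section{Preliminaries}

\subsection{Triangular algebras}
We mostly keep the notation of \cite{KSY}. Let $\V\neq0$ be a vector space
over a field $\F$, let $\B$ be a well-ordered basis of $\V$, and let
$v_0=\min\B$. For $v\in\B$, write $\V_{\leq v}$ and $\V_{<v}$ for the spans
of the basis vectors $u\leq v$ and $u<v$. A linear map $x\colon\V\to\V$ is
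\emph{triangular} if $x(v)\in\V_{\leq v}$ for all $v\in\B$, and
\emph{strictly triangular} if $x(v)\in\V_{<v}$ for all $v\in\B$. Its
coordinate $x(u,v)$ is the coefficient of $u$ in $x(v)$. The matrix unit
$e_{uv}$ sends $v$ to $u$ and the other basis vectors to zero. We have
associative algebras
\[
\UTlim\subseteq\UTfin\subseteq\UTfull,
\]
consisting of the triangular maps with finitely many nonzero coordinates
(the \emph{finite maps}), the triangular maps with finite-dimensional range,
and all triangular maps. All three equal $\UT_n(\F)$ when $|\B|=n$ is
finite.

Suppose that $y_v-v\in\V_{<v}$ for every $v\in\B$. By transfinite induction,
$\{y_u\mid u\leq v\}$ is a basis of $\V_{\leq v}$ for every $v$. Hence the
$y_v$ form a basis of $\V$, called \emph{unitriangular}, and the map
$T\colon v\mapsto y_v$ is invertible, with $T,T^{-1}\in\UTfull$.

\subsection{Gradings}
For the rest of the paper, $\aA$ is an associative subalgebra with
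\[
\UTlim\subseteq\aA\subseteq\UTfull,
\]
and $x\circ y=xy+\lambda yx$, where
\begin{equation}\label{eq:hyp}
\lambda\in\F\setminus\{0,\pm1\},\qquad\text{or}\qquad
\lambda=1,\ \chr\F\neq2\text{ and $\B$ is infinite}.
\end{equation}
In both cases $\lambda(1+\lambda)\neq0$. We fix an arbitrary group $G$ and a
grading $\Gamma$ of $(\aA,\circ)$, that is, a decomposition
$\aA=\bigoplus_{g\in G}\aA_g$ with $\aA_g\circ\aA_h\subseteq\aA_{gh}$. The
component of $x\in\aA$ in $\aA_g$ is written $x_g$; in particular, $x_1$ is
its \emph{neutral} component. A subspace is \emph{graded} if it contains the
components of its elements.

The grading is \emph{elementary relative to} a unitriangular basis $\{y_v\}$
if there is a map $\gamma\colon\B\to G$ such that, for every $g\in G$,
\[
\aA_g=\bigl\{x\in\aA\bigm|
x(y_v)\in\Span\{y_u\mid\gamma(u)\gamma(v)^{-1}=g\}
\text{ for all }v\in\B\bigr\}.
\]

\section{A neutral element in the first row}

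Put
\[
\aR=\{f\in\aA\mid f(\V)\subseteq\F v_0\}
\qquad\text{and}\qquad
\chi(a)=a(v_0,v_0).
\]
The \emph{first row} $\aR$ is an associative ideal of $\aA$, the map
$\chi\colon\aA\to\F$ is an associative homomorphism, and
\begin{equation}\label{eq:left}
af=\chi(a)f\qquad(a\in\aA,\ f\in\aR).
\end{equation}
Let $\aS$ be the span of the associators
$(a\circ b)\circ c-a\circ(b\circ c)$, where $a,b,c\in\aA$.

\begin{lemma}\label{lem:S}
The subspace $\aS$ is graded and consists of strictly triangular maps. It
contains every $e_{uv}$ with $u<v$, and every $f\in\aR$ with $\chi(f)=0$.
Moreover,
\[
\V_{\leq v}=\{w\in\V\mid\aS w\subseteq\V_{<v}\}
\qquad\text{and}\qquad
\aR=\{x\in\aA\mid\aS x=0\}.
\]
\end{lemma}

\begin{proof}
Associators of homogeneous elements are homogeneous, so $\aS$ is graded.
Writing $[a,b]=ab-ba$, we have
\[
(a\circ b)\circ c-a\circ(b\circ c)=\lambda[b,[a,c]],
\]
so the elements of $\aS$ have zero diagonal. If $e_{uu}x=x$ and
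$xe_{uu}=0$, then $x=[e_{uu},[e_{uu},x]]\in\aS$. This applies to the stated
elements $e_{uv}$ and $f$.

Strict triangularity gives $\aS\V_{\leq v}\subseteq\V_{<v}$. If
$w\notin\V_{\leq v}$, then some $t>v$ occurs in $w$, and $e_{vt}(w)$ is a
nonzero multiple of $v$. This proves the first formula, and the case $v=v_0$
gives the second.
\end{proof}

\begin{lemma}\label{lem:nonjordan}
If $\lambda\notin\{0,\pm1\}$, then there is $e\in\aR\cap\aA_1$ with
$\chi(e)\neq0$.
\end{lemma}

\begin{proof}
Let $z=e_{v_0v_0}$ and $a\in\aA_g$. Since
$(1-\lambda^2)ax=a\circ x-\lambda(x\circ a)$ for all $x\in\aA$, the
component of degree $g$ of $az$ is $az_1$. On the other hand,
$az=\chi(a)z$ by \eqref{eq:left}. Therefore
\[
az_1=\chi(a)z_g.
\]
Letting $a$ run over the homogeneous elements of $\aS$, we get $\aS z_1=0$,
so $z_1\in\aR$. Now choose $g$ with $\chi(z_g)\neq0$ and take $a=z_g$.
Applying $\chi$ gives $\chi(z_1)=\chi(z_g)\neq0$. Thus $e=z_1$ works.
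\end{proof}

For the Jordan product, we first enlarge $\aR$ by the last column, if there
is one. Let $\V'$ be the span of all basis vectors other than the greatest
one, so that $\V'=\V$ when $\B$ has no greatest element, and put
\[
\aI=\{x\in\aA\mid x(\V')\subseteq\F v_0\}.
\]
This is an associative ideal of $\aA$ containing $\aR$, and its elements
have range of dimension at most $2$. Since $\aS\V\subseteq\V'$, we have
$\aI\aS\subseteq\aR$.

\begin{lemma}\label{lem:I}
If $\lambda=1$, then $\aI$ is graded.
\end{lemma}

\begin{proof}
We claim that
\[
\aI=\{x\in\aA\mid axb+bxa=0\text{ for all }a,b\in\aS\}.
\]
One inclusion follows from $\aS\aI\aS\subseteq\aS\aR=0$. If $x\notin\aI$,
there are $v_0<u\leq v<t$ in $\B$ with $x(u,v)\neq0$. Then $a=e_{v_0u}$ and
$b=e_{vt}$ give $axb+bxa=x(u,v)e_{v_0t}\neq0$, proving the claim.

It now suffices to show that $x\mapsto axb+bxa$ has graded kernel whenever
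$a\in\aA_g$ and $b\in\aA_h$. Let $x\in\aA_k$ and use
\[
2(axb+bxa)=b\circ(a\circ x)+a\circ(b\circ x)-(a\circ b)\circ x.
\]
If $gh=hg$, all three terms lie in $\aA_{ghk}$. Otherwise
$a\circ b=b\circ a\in\aA_{gh}\cap\aA_{hg}=0$, and the two remaining terms,
rewritten as $(a\circ x)\circ b$ and $a\circ(x\circ b)$, lie in $\aA_{gkh}$.
In either case, distinct homogeneous components are mapped into distinct
homogeneous components, so the kernel is graded.
\end{proof}

\begin{lemma}\label{lem:jordan}
If $\lambda=1$, then there is $e\in\aR\cap\aA_1$ with $\chi(e)\neq0$.
\end{lemma}

\begin{proof}
As $\B$ is infinite, it begins with a sequence $v_0<v_1<v_2<\cdots$, all of
whose terms lie in $\V'$. Let $X$ be the set of homogeneous $x\in\aI$ such
that $x(v_0)=0$ and $x(v_i)\neq0$ for some $i$. By Lemmas~\ref{lem:S}
and~\ref{lem:I}, it contains a component of $e_{v_0v_1}$. Choose $x\in X$
and $t\in\B$ with $x(\V)\subseteq\V_{\leq t}$ and $t$ as small as possible.

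Let $x(v_i)\neq0$. Some homogeneous component $b\in\aS$ of $e_{v_iv_{i+1}}$
satisfies $xb(v_{i+1})\neq0$. Since $bx$ vanishes on $\V'$, the element
$x\circ b=xb+bx$ belongs to $X$. Its range is finite-dimensional and lies in
$\F v_0+\V_{<t}$, because $xb\in\aR$ and $b$ is strictly triangular.
Minimality forces $t=v_0$. Thus $x\in\aR$, while $x\aR=0$ and
$x\circ b=xb\neq0$.

For $d\in\aI$, we have $x\circ d=xd+\chi(d)x\in\aR$ and $xdb\in x\aR=0$.
Hence
\[
(x\circ d)\circ b=xdb+\chi(d)xb=\chi(d)(x\circ b).
\]
Comparing degrees, we find that $\chi$ vanishes on $\aI\cap\aA_g$ for
$g\neq1$.

Let $\mu(d)=d(m,m)$ if $\B$ has a greatest element $m$, and let $\mu=0$
otherwise. For $d\in\aI$, the map $d-\mu(d)\,\mathrm{id}$ sends $\V$ into
$\V'$, so
\begin{equation}\label{eq:square}
d^2-\mu(d)d\in\aR.
\end{equation}
If $d\in\aI\cap\aA_g$ with $g\neq1$, then $\chi(d)=0$, so the element
\eqref{eq:square} lies in $\aS$. Since $d^2=\frac12\,d\circ d\in\aA_{g^2}$
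and $g^2\neq g$, it follows that $\mu(d)d\in\aS$, and hence $\mu(d)=0$.

Consequently, the neutral component $z_1\in\aI$ of $z=e_{v_0v_0}$ satisfies
$\chi(z_1)=\chi(z)=1$ and $\mu(z_1)=\mu(z)=0$. By \eqref{eq:square}, we may
take $e=z_1^2$.
\end{proof}

\section{Gradings on the underlying vector space}

The two cases of \eqref{eq:hyp} are treated together from now on. Write
$\aR_h=\aR\cap\aA_h$.

\begin{lemma}\label{lem:R}
The subspace $\aR$ is graded, and $\aR_h\aA_g\subseteq\aR_{hg}$ for all
$g,h\in G$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:nonjordan} and~\ref{lem:jordan}, there is $e\in\aR_1$
with $\chi(e)=1$. Using \eqref{eq:left}, we obtain
\[
e\circ(e\circ a)-e\circ a=\lambda(1+\lambda)\chi(a)e\qquad(a\in\aA).
\]
Hence $\chi(\aA_g)=0$ for $g\neq1$. It follows that
$fa=f\circ a-\lambda\chi(a)f\in\aR_{hg}$ for $f\in\aR_h$ and $a\in\aA_g$.
In particular, $\aR=e\aA=\sum_ge\aA_g$ is graded.
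\end{proof}

\begin{proposition}\label{prop:V}
The subspaces
\[
\V_g=\{w\in\V\mid\aR_hw=0\text{ for all }h\neq g^{-1}\}
\]
satisfy $\V=\bigoplus_{g\in G}\V_g$ and $\aA_g\V_k\subseteq\V_{gk}$. Every
$\V_{\leq v}$ and every $\V_{<v}$ is a graded subspace of $\V$.
\end{proposition}

\begin{proof}
The inclusion $\aA_g\V_k\subseteq\V_{gk}$ follows from Lemma~\ref{lem:R}. If
$\sum_gw_g=0$ with $w_g\in\V_g$, then applying $\aR_{g^{-1}}$ shows that
$\aR w_g=0$. As $\aR$ contains every $e_{v_0v}$, this gives $w_g=0$. Thus
the sum of the $\V_g$ is direct.

To see that it contains a given $v\in\B$, put $z=e_{v_0v}$ and $p=e_{vv}$,
and fix $k$ with $z_k\neq0$. The nonzero components of $z$ are finitely many
linearly independent maps $\V\to\F v_0$. So there is $w\in\V$ with
$z_k(w)=v_0$ and $z_l(w)=0$ for $l\neq k$. Then $z(w)=v_0$, whence
\[
v=p(w)=\sum_gp_g(w).
\]
For $f\in\aR_h$, we have $fp=cz$ with $c=f(v_0,v)$. By Lemma~\ref{lem:R},
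$fp_g=cz_{hg}$, so $fp_g(w)=0$ unless $h=kg^{-1}$. This means that
$p_g(w)\in\V_{gk^{-1}}$, as required.

The last assertion follows by transfinite induction. If $\V_{\leq u}$ is
graded for all $u<v$, then so is their sum $\V_{<v}$. Since $\aS$ is graded,
so is $\V_{\leq v}=\{w\in\V\mid\aS w\subseteq\V_{<v}\}$.
\end{proof}

Let $\pi_g\colon\V\to\V_g$ be the projections. For $v\in\B$, the graded
space $\V_{\leq v}/\V_{<v}$ has dimension one; let $\gamma(v)$ be its
degree. Call a homogeneous vector $y$ a \emph{lift} of $v$ if
$y-v\in\V_{<v}$. Every lift of $v$ has degree $\gamma(v)$, and
$\pi_{\gamma(v)}(v)$ is a lift. Any choice of lifts is therefore a
homogeneous unitriangular basis.

The next lemma is needed only to make the change of basis preserve the
finite maps. The greedy choice in its proof is the one behind minimal-span
generator matrices of linear codes; see \cite{KS}.

\begin{lemma}\label{lem:finite}
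If $\aA=\UTlim$, then the lifts $y_v$ can be chosen so that
$T\colon v\mapsto y_v$ satisfies $T^{-1}\aA T=\aA$.
\end{lemma}

\begin{proof}
Say that $v\in\B$ \emph{involves} $u\in\B$ if $u$ occurs in some
$\pi_g(v)$. Each $v$ involves finitely many $u$. Also, each $u$ is involved
in finitely many $v$: for $f=e_{v_0u}$, the definition of $\V_g$ gives
$f\pi_g=f_{g^{-1}}$, and the components of $f$ are finitely many finite
maps. Hence the equivalence relation generated by involvement has finite or
countable classes, and each class spans a graded subspace. We choose the
lifts inside these subspaces, one class at a time.

Enumerate a class as $u_1,u_2,\ldots$, regardless of the order of $\B$, and
put $\W_n=\Span\{u_i\mid i\geq n\}$. For $v$ in the class, let $y_v$ be a
lift that lies in $\W_n$ with $n$ as large as possible. This makes sense
because $\pi_{\gamma(v)}(v)\in\W_1$, whereas no lift of $u_i$ lies in
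$\W_{i+1}$.

Every homogeneous $w\in\W_n$ is a linear combination of those $y_v$ that lie
in $\W_n$. Indeed, let $v$ be the greatest basis vector occurring in
$w\neq0$, with coefficient $c$. Then $c^{-1}w$ is a lift of $v$, so
$y_v\in\W_n$. The vector $w-cy_v\in\W_n\cap\V_{<v}$ is homogeneous, and
induction on $v$ applies.

Now fix $u=u_n$. For all but finitely many $v$ in the class, every
$\pi_g(v)$ lies in $\W_{n+1}$. For such $v$, we have $y_v\in\W_{n+1}$, so
$T(u,v)=0$. Moreover, $v$ is a combination of vectors $y_t\in\W_{n+1}$, and
$y_u\notin\W_{n+1}$, so $T^{-1}(u,v)=0$. Both coordinates also vanish when
$v$ is outside the class. Thus every row of $T$ and of $T^{-1}$, like every
column, has finitely many nonzero coordinates. Consequently, $T^{-1}xT$ and
$TxT^{-1}$ are finite maps whenever $x$ is.
\end{proof}

\section{Classification of the gradings}

\begin{theorem}\label{thm:main}
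Let $\aA$ be an associative subalgebra with
$\UTlim\subseteq\aA\subseteq\UTfull$. Suppose that
$\lambda\notin\{0,\pm1\}$, or that $\lambda=1$, $\chr\F\neq2$ and $\B$ is
infinite. Let $\Gamma$ be a group grading on $\aA$ for the product
$xy+\lambda yx$.
\begin{enumerate}
\item The grading $\Gamma$ is elementary relative to a unitriangular basis,
and it is also a grading for the associative product.
\item If $\aA$ is $\UTlim$, $\UTfin$ or $\UTfull$, then there is an
invertible triangular map $T$ such that $x\mapsto T^{-1}xT$ is an
automorphism of $\aA$ carrying $\Gamma$ to a grading that is elementary
relative to $\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade $\V$ as in Proposition~\ref{prop:V}. Then
\begin{equation}\label{eq:components}
\aA_g=\{x\in\aA\mid x(\V_k)\subseteq\V_{gk}\text{ for all }k\in G\}.
\end{equation}
Indeed, the proposition gives one inclusion. If $x$ belongs to the right
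side and $w\in\V_k$, then $x_h(w)=\pi_{hk}(x(w))=0$ for $h\neq g$, so
$x=x_g$.

Formula \eqref{eq:components} gives $\aA_g\aA_h\subseteq\aA_{gh}$. For any
choice of lifts $y_v$, the space $\V_k$ is spanned by the $y_v$ with
$\gamma(v)=k$. So \eqref{eq:components} also says that $\Gamma$ is
elementary relative to $\{y_v\}$. This proves~(i).

Let $T(v)=y_v$. The map $x\mapsto T^{-1}xT$ preserves $\circ$ and turns
coordinates relative to $\{y_v\}$ into coordinates relative to $\B$. It
sends each of $\UTfull$ and $\UTfin$ onto itself. For $\aA=\UTlim$, the same
holds when the lifts are chosen as in Lemma~\ref{lem:finite}. This
proves~(ii).
\end{proof}

Theorem~\ref{thm:main} contains the classification theorems of Sections~4,
5 and~6 of \cite{KSY}, the first of them being the case of finite $\B$.
Part~(i) of the next corollary shows that the additional hypotheses made
there are always satisfied. Parts~(ii) and~(iii) recover the results of
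\cite{KSY} on supports, by essentially the same arguments. Recall that the
\emph{finite topology} is that of pointwise convergence, with $\V$ discrete.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item Every $\aA_g$ is closed in $\aA$ for the finite topology, and
$\aA\cap\UTfin$ is graded.
\item If $\UTfin\subseteq\aA$, then the support $\{g\in G\mid\aA_g\neq0\}$
is finite.
\item The support generates an abelian subgroup of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions in \eqref{eq:components} are closed. Since
$x_g(w)=\pi_{gk}(x(w))$ for $w\in\V_k$, the range of $x_g$ lies in the span
of the homogeneous components of a basis of $x(\V)$. This proves (i).

Put $h_v=\gamma(v_0)\gamma(v)^{-1}$. Every element of the support has the
form $h_u^{-1}h_v$. The rank-one map sending every $y_v$ to $v_0$ has a
nonzero component in each degree $h_v$. If this map lies in $\aA$, there are
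only finitely many such degrees, and (ii) follows.

Finally, let $v_0<u<v$. Let $f$ be the component of $e_{v_0u}$ of degree
$h_u$, and let $a$ be the component of $e_{uv}$ of degree $h_u^{-1}h_v$.
Then $a(y_v)=\pi_{\gamma(u)}(u)$ is a lift of $u$, and so $fa(y_v)=v_0$.
Also $af\in\aS\aR=0$. Hence $a\circ f=\lambda(f\circ a)\neq0$, which gives
$h_u^{-1}h_vh_u=h_v$. As $h_{v_0}=1$, this proves (iii).
\end{proof}

\begin{remark}
The basis is required to be infinite only in Lemma~\ref{lem:jordan}, and the
mirror type gradings of \cite{KY} show that this requirement cannot be
dropped. It is also proved in \cite{KSY} that the radical of $\UTfull$ is
graded for every $\lambda\neq0$, including the Lie case. That statement is
separate from the classification, and we neither use nor reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBK}
Y.~Bahturin, M.~Bre\v{s}ar and M.~Kochetov,
\emph{Group gradings on finitary simple Lie algebras},
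arXiv:1106.2638.

\bibitem{BD}
F.~Be\c{s}leag\u{a} and S.~D\u{a}sc\u{a}lescu,
\emph{Structural matrix algebras, generalized flags and gradings},
arXiv:1802.03427.

\bibitem{DKV}
O.~M.~Di~Vincenzo, P.~Koshlukov and A.~Valenti,
\emph{Gradings on the algebra of upper triangular matrices and their graded
identities}, J. Algebra \textbf{275} (2004), 550--566.

\bibitem{KSY}
P.~Koshlukov, W.~Sch\"utzer and F.~Y.~Yasumura,
\emph{Nonassociative gradings on infinite-dimensional triangular algebras},
arXiv:2611.11767.

\bibitem{KY}
P.~Koshlukov and F.~Y.~Yasumura,
\emph{Group gradings on the Jordan algebra of upper triangular matrices},
Linear Algebra Appl. \textbf{534} (2017), 1--12; arXiv:1708.03032.

\bibitem{KS}
F.~R.~Kschischang and V.~Sorokine,
\emph{On the trellis structure of block codes},
IEEE Trans. Inform. Theory \textbf{41} (1995), 1924--1937.

\bibitem{Mes}
Z.~Mesyan,
\emph{Infinite-dimensional triangularizable algebras},
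arXiv:1803.07214.

\bibitem{WY}
W.~Sch\"utzer and F.~Y.~Yasumura,
\emph{Group gradings on triangularizable algebras},
arXiv:2301.00868.

\bibitem{VZ}
A.~Valenti and M.~V.~Zaicev,
\emph{Group gradings on upper triangular matrices},
Arch. Math. (Basel) \textbf{89} (2007), 33--40.

\bibitem{Y}
F.~Y.~Yasumura,
\emph{Group gradings on upper block triangular matrices},
Arch. Math. (Basel) \textbf{110} (2018), 327--332; arXiv:1901.08869.

\end{thebibliography}

\end{document}
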